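\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Up}{\mathtt{Up}}
\newcommand{\Down}{\mathtt{Down}}

\begin{document}

\title{The complexity of testing planar graph properties up to perturbation, and the role of computation}
\author{Claude}
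\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basu-Kumar-Seshadhri (SODA 2022) proved that every property of bounded degree planar graphs is testable with $\exp(O(\eps^{-2}))$ queries, and that isomorphism to a fixed graph can require $\exp(\Omega(\eps^{-2}))$. Which properties are testable with $\poly(\eps^{-1})$ queries? We answer this question for all properties of connected planar graphs, \emph{up to perturbation}: the property may be replaced by one at Hausdorff edit distance at most $\eps$.

Although testers have unlimited computing power, the answer is computational. Let $S$ be the size of the smallest circuit, and $K$ the length of the shortest program, that generates an $\eps$-net of the property. If the perturbation must be planar, the optimal query complexity is $\log S$, up to $\poly(\eps^{-1})$ factors and a constant rescaling of $\eps$. If it is unrestricted, the optimal query complexity is polynomially related to $\log K$. The first result uses the PCP theorem, and the second uses a recent form of $\mathrm{MIP}^*=\mathrm{RE}$. In particular, \emph{every} decidable property of connected planar graphs that converges at a computable rate is within $\eps$ of a property with a one-sided $\eps$-tester making $O(\eps^{-5})$ queries.

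From this viewpoint isomorphism is easy. Every connected planar graph is $\eps$-close to a planar graph $H$ such that isomorphism to $H$ is testable with $O(\eps^{-3})$ queries. Tolerant testing of the same property can require $\exp(\Omega(\eps^{-2}))$ queries.
\end{abstract}

\section{Introduction}\label{sec:intro}

We work in the bounded degree model of Goldreich-Ron~\cite{GR02}. All graphs have maximum degree at most a constant $d\ge3$, on which hidden constants may depend. The input has vertex set $[n]$, and a query $(v,i)$ reveals entry $i$ of the adjacency list of $v$. For $n$-vertex graphs, $\dist(G,H)$ is $1/(dn)$ times the least number of edge edits that make $G$ isomorphic to $H$. A \emph{property} $\Pi$ is a nonempty set of unlabeled $n$-vertex graphs. It is planar, or connected, if all its members are. A graph is \emph{$\eps$-far} from $\Pi$ if its distance to $\Pi$ exceeds $\eps$. An \emph{$\eps$-tester} accepts members and rejects $\eps$-far graphs, each with probability at least $2/3$. It is \emph{one-sided} if it never rejects a member.

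A central problem is to understand which properties are \emph{efficiently} testable, that is, with $\poly(\eps^{-1})$ queries (Open Problem 2.3 of~\cite{Gol21}). Planar graphs are the natural first case, because Newman-Sohler showed that all their properties are testable with a number of queries independent of $n$~\cite{NS13}. Additive monotone planar properties are efficiently testable~\cite{KSS21}, and so is Hamiltonicity~\cite{LS21}. Basu-Kumar-Seshadhri determined the worst case to be $\exp(\Theta(\eps^{-2}))$, attained by isomorphism to a fixed graph~\cite{BKS22}. These results do not say what makes a given property easy or hard.

We show that hardness has two sources. One is fragile, and disappears when each graph in the property is edited in an $\eps$-fraction of its edges. The other survives all such edits. For connected planar properties we determine the second kind completely, and it is a measure of description complexity.

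\begin{definition}\label{def:net}
A property $\Pi'$ is an \emph{$\eps$-perturbation} of $\Pi$ if every member of either property is within distance $\eps$ of a member of the other.

For a graph $X$ with $|X|$ vertices, let $X^{(n)}$ consist of $\lfloor n/|X|\rfloor$ disjoint copies of $X$, padded with isolated vertices. An \emph{$\eps$-net} of $\Pi$ is a set $\cN$ of planar graphs, all of one size, such that $\{X^{(n)}:X\in\cN\}$ is an $\eps$-perturbation of $\Pi$.

Let $S_\Pi(\eps)$ be the least size of a Boolean circuit whose range is an $\eps$-net of $\Pi$. (Graphs are written as adjacency matrices, and output gates count towards the size.) Let $K_\Pi(\eps)$ be the least length of a program that enumerates an $\eps$-net of $\Pi$. The program need not halt.
\end{definition}

Our lower bounds hold for a weak notion of tester. An \emph{$\eps$-test with gap $\gamma$} accepts members with probability at least $\lambda+\gamma$ and $\eps$-far graphs with probability at most $\lambda$, for some $\lambda$. Throughout, $1/\eps$ is a sufficiently large integer, and $n$ is sufficiently large in terms of the numerical parameters $\eps,q,\gamma$. The threshold does not depend on $\Pi$, and $o(1)$ refers to $n\to\infty$.

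\begin{theorem}[Planar perturbations]\label{thm:planar}
Let $\Pi$ be a connected planar property.
\begin{enumerate}
\item[(a)] There are a planar $O(\eps)$-perturbation $\Pi'$ of $\Pi$ and an algorithm making $O(\log S_\Pi(\eps)+\eps^{-2})$ queries that always accepts members of $\Pi'$, and rejects every graph $G$ with probability at least $\Omega(\dist(G,\Pi'))-o(1)$.
\item[(b)] If some planar $\eps$-perturbation of $\Pi$ has a $q$-query $\eps$-test with gap $\gamma$, then
$\log S_\Pi(2\eps)=O(q+\eps^{-2}+\log\gamma^{-1})$.
\end{enumerate}
\end{theorem}

The algorithm in (a) is proximity-oblivious: for every $\delta>0$ and large $n$, repeating it $O(1/\delta)$ times gives a one-sided $\delta$-tester for $\Pi'$. By (b), the term $\log S_\Pi$ is optimal up to a constant factor, after rescaling $\eps$.

If the perturbation may be nonplanar, computation time stops mattering.

\begin{theorem}[Arbitrary perturbations]\label{thm:general}
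Let $\Pi$ be a connected planar property.
\begin{enumerate}
\item[(a)] There are an $O(\eps)$-perturbation $\Pi'$ of $\Pi$ and an algorithm making $O\big((\log K_\Pi(\eps)+\eps^{-2})^2\big)$ queries that always accepts members of $\Pi'$, and rejects every graph $G$ with probability at least $\Omega(\dist(G,\Pi'))-2^{-1/\eps^2}$.
\item[(b)] If some $\eps$-perturbation of $\Pi$ has a $q$-query $\eps$-test with gap $\gamma$, then
$K_\Pi(6\eps)\le(2q)^{O(q)}\log\frac{2}{\gamma\eps}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:general}(a) uses the recent theorem $\text{LIN-MIP}^*=\mathrm{RE}$~\cite{LINa,LINb} as a black box (Theorem~\ref{thm:lin}). Theorems~\ref{thm:planar} and~\ref{thm:general}(b) do not depend on it.

Consider a sequence $(\Pi_n)$, one property for each $n$. Call it \emph{efficiently testable up to perturbation} if, for every $\eps$ and all large $n$, some $\eps$-perturbation of $\Pi_n$ has an $\eps$-tester making $\poly(\eps^{-1})$ queries. Say that it \emph{converges at a computable rate} if, for some computable function $n_1$, the set $\Pi_{n_1(\eps)}$ is an $\eps$-net of $\Pi_n$ for all large $n$. This excludes, for example, sequences in which $\Pi_n$ encodes the digits of $n$.

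\begin{corollary}\label{cor:main}
Let $(\Pi_n)$ be a sequence of connected planar properties.
\begin{enumerate}
\item[(a)] It is efficiently testable up to planar perturbation if and only if $S_{\Pi_n}(\eps)\le\exp(\poly(\eps^{-1}))$ for all $\eps$ and all large $n$.
\item[(b)] It is efficiently testable up to perturbation if and only if the same bound holds for $K_{\Pi_n}(\eps)$.
\item[(c)] If it is decidable and converges at a computable rate, then for every $\eps$ and all large $n$, some $\eps$-perturbation of $\Pi_n$ has a one-sided $\eps$-tester making $O(\eps^{-5})$ queries.
\end{enumerate}
\end{corollary}

Indeed, apply the upper bounds at scale $\eps/C$ for a large constant $C$ and repeat $O(1/\eps)$ times, and apply the lower bounds with $\gamma=1/3$. In (c), a program of length $O(\log\eps^{-1})$ lists the net.

Basu-Kumar-Seshadhri asked whether all planar properties are efficiently testable, and answered no. Part (c) says that for connected graphs, up to perturbation and under a mild computability assumption, the answer is yes. We stress that we do not classify the unperturbed properties. The next theorem shows how unstable that problem is. It also separates testing from tolerant testing exponentially, by a property with a single member.

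\begin{theorem}[Isomorphism]\label{thm:iso}
Every connected planar graph is within distance $\eps$ of a planar graph $H$ such that $\{H\}$ has a one-sided $\eps$-tester making $O(\eps^{-3})$ queries. For $d\ge5$, there is such an $H$ for which distinguishing $\dist(G,H)\le\eps$ from $\dist(G,H)>2\eps$ requires $\exp(\Omega(\eps^{-2}))$ queries.
\end{theorem}

Finally, robustly hard properties exist, and the two kinds of perturbation differ as much as possible.

\begin{theorem}\label{thm:hard}
Let $d\ge5$. For each of the following statements, some connected planar property satisfies it.
\begin{enumerate}
\item[(a)] Every $\eps$-perturbation requires $\exp(\Omega(\eps^{-2}))$ queries to $\eps$-test.
\item[(b)] Every planar $\eps$-perturbation requires $\exp(\Omega(\eps^{-2}))$ queries to $\eps$-test, but some nonplanar one requires only $O(\eps^{-5})$.
\end{enumerate}
\end{theorem}

{\bf Other classes:} The proofs of Theorems~\ref{thm:planar} and~\ref{thm:general} use few facts about bounded degree planar graphs. The class is closed under subgraphs, disjoint unions and adding bridges, and is recognizable in polynomial time. It has $2^{O(k)}$ members on $k$ vertices, each with a separator of size $O(\sqrt k)$. So both theorems also hold for forests, bounded treewidth graphs and $K_h$-minor-free graphs. Connectivity can be weakened to having $O(\eps n)$ components, but it cannot be dropped (\S\ref{sec:trees}).

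\subsection{Main ideas}\label{sec:ideas}

Up to $\eps dn$ edits, a planar graph is a distribution over pieces of size $O(\eps^{-2})$. The lower bound of~\cite{BKS22} is a birthday argument. A tester that samples pieces cannot notice that half of the $\exp(\Omega(\eps^{-2}))$ expected types are missing.

A tester could do much better if it could ask for a piece by name. This costs only $O(1)$ edges per piece: we hang the pieces from the leaves of binary trees. With $q$ queries, a tester can now climb from a random vertex to a root and descend to any of $2^{\Omega(q)}$ addresses. It need not trust the trees. It checks that climbing and descending are inverse to each other, and this alone prevents any piece from being counted twice. After comparing two random trees, the tester has oracle access to a single string that lists the pieces of the whole graph in the right proportions.

It remains to check that this list describes a graph near $\Pi$. If a circuit of size $S$ generates a net, we store a PCP of proximity at the leaves. Reading a bit of it takes about $\log S+\eps^{-2}$ queries.

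If the net is only enumerated by a program, a proof may be too long for any tree we can climb. We then use the graph itself as the proof. The theorem $\text{LIN-MIP}^*=\mathrm{RE}$ converts the statement ``the program eventually prints a graph matching this list'' into a short system of equations. If the statement is true, the system has a solution in some finite group, which may be enormous. We place one tree at each group element and link the trees along the generators. The tester checks a random equation at a random tree, at a cost independent of the size of the group. Any graph that passes yields a good entangled strategy for the system, so the statement is true.

For the converses, the acceptance probability of a $q$-query tester is a polynomial in local statistics with $(2q)^{O(q)}$ terms. A program that knows this polynomial can search for accepted graphs, and so enumerates a net. If the accepted graphs are planar, separators shrink them to size $2^{O(q+\eps^{-2})}$, and a circuit can take the whole graph as its input.

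\subsection{Related Work}\label{sec:related}

Testing in minor-closed classes began with Benjamini-Schramm-Shapira~\cite{BSS08} and continued through partition oracles~\cite{HKNO09,KSS21}. Our description of a graph by its pieces comes from~\cite{NS13,BKS22}, and the families in \S\ref{sec:family} and \S\ref{sec:trees} are variants of the suitable families of~\cite{BKS22}. Fichtenberger-Peng-Sohler showed that every infinite testable property contains an infinite hyperfinite subproperty~\cite{FPS19}. Proximity-oblivious testing is due to Goldreich-Ron~\cite{GR11}.

For dense graphs, testability has combinatorial characterizations~\cite{AFNS09,CSY26}. Testing implies distance estimation~\cite{FN07}, and Carenini-Seth recently showed that the loss is polynomial~\cite{CS26}. Theorem~\ref{thm:iso} exhibits an exponential gap for planar graphs at a given proximity.

The closest techniques are those that hide proofs inside the tested object. Fischer-Fortnow used PCPs of proximity in this way to separate testing from tolerant testing~\cite{FF06}. Dinur-Goldreich-Gur made every set in P strongly testable by encoding it~\cite{DGG19}. Goldreich-Wigderson transported results from strings to bounded degree graphs, including the separation of~\cite{FF06}, through robustly self-ordered graphs~\cite{GW22}. Our procedures $\Up$ and $\Down$ correspond to their local self-ordering and its reverse. These works choose a new representation of the object. We must stay within distance $\eps$ of a given unlabeled graph, and we prove converses.

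Our two main theorems parallel $\mathrm{MIP}=\mathrm{NEXP}$~\cite{BFL91} and $\mathrm{MIP}^*=\mathrm{RE}$~\cite{JNVWY20}. The connection between entangled games and local tests of permutations was developed in the refutation of the Aldous-Lyons conjecture~\cite{BCLV24,BCV25}. Lemma~\ref{lem:perm} is a simple instance of that connection.

\section{Proof of Theorem~\ref{thm:planar}(a) and Theorem~\ref{thm:general}(a)}\label{sec:up}

We start by reducing nets to sets of strings. The routine proofs of Claims~\ref{clm:part}, \ref{clm:mini}, \ref{clm:tile} and Lemma~\ref{lem:pcpp} are in Appendix~\ref{sec:app}. Recall that there are $2^{O(k)}$ unlabeled planar graphs with at most $k$ vertices~\cite{MR01}.

\begin{claim}\label{clm:part}
For every $k$, the vertices of an $N$-vertex planar graph can be partitioned into sets of size $k$, and at most one smaller set, with $O(N/\sqrt k)$ edges between different sets.
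\end{claim}

\begin{claim}\label{clm:mini}
There is $m_1=2^{O(\eps^{-2})}$ such that every $n$-vertex planar graph is within distance $\eps$ of $X^{(n)}$, for some planar $X$ on $m_1$ vertices.
\end{claim}

So nets exist, and $S_\Pi(\eps)$ and $K_\Pi(\eps)$ are bounded in terms of $\eps$. Only finitely many circuits and programs are therefore relevant, and we may take $n$ large compared to anything they determine.

Set $t=\eps^{-2}$. A \emph{tile} is a connected planar graph on $[t]$ whose vertex $1$, the \emph{port}, has degree less than $d$. Let $\cT$ contain one tile from each class under port-preserving isomorphism, and set $m=|\cT|/\eps=2^{O(t)}$. For $x=(x_0,\dots,x_{m-1})\in\cT^m$, let $U_x$ be the disjoint union of its tiles.

\begin{claim}\label{clm:tile}
There is a constant $c_1$ such that the following holds. Let $\cN$ be an $\eps$-net, of graphs on $m_0$ vertices, of a connected planar property $\Pi$. Let $L(\cN)$ be the set of $x\in\cT^m$ such that, for some $X\in\cN$, the union of $m_0$ copies of $U_x$ is within distance $c_1\eps$ of the union of $mt$ copies of $X$. Then $\{U_x:x\in L(\cN)\}$ is an $O(\eps)$-net of $\Pi$.
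\end{claim}

Write $\Delta$ for relative Hamming distance. We use Dinur's assignment testers~\cite{Din07,GM07} in the following form.

\begin{lemma}\label{lem:pcpp}
Let $Z$ be a nonempty set of pairs $(y,z)$ of strings of fixed lengths, recognized by a nondeterministic circuit of size $h$. Suppose both lengths and both alphabet sizes are at most $h$. There is a verifier with access to $y$, $z$ and a binary proof $\pi$ of length $\poly(h)$, which performs one of $\poly(h)$ equally likely checks, each reading $O(1)$ symbols, such that:
\begin{enumerate}
\item[(i)] if $(y,z)\in Z$, some $\pi$ passes all checks;
\item[(ii)] if $(y,z,\pi)$ is rejected with probability $p$, then $\Delta(y,y')+\Delta(z,z')=O(p)$ for some $(y',z')\in Z$.
\end{enumerate}
\end{lemma}

\subsection{Indexing a graph through modules}\label{sec:modules}

Fix integers $D\ge2$ and $\ell$ with $2^D\ge\max(\ell,m/\eps)$.

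\begin{construction}\label{con:module}
For $x\in\cT^m$ and $\beta=(\beta_0,\dots,\beta_{\ell-1})\in\{0,1\}^\ell$, the \emph{module} $M(x,\beta)$ is built as follows. Put $\beta_j=0$ for $j\ge\ell$.
\begin{itemize}
\item Take a complete binary tree of depth $D$, with leaves $0,\dots,2^D-1$. Call its vertices \emph{nodes}. Attach a pendant vertex $o$, the \emph{apex}, to the top node.
\item Replace the edge from each node to its parent by a path. For a node of even depth the length is $1$ (left child) or $2$ (right child). For odd depth it is $3$ or $4$, respectively.
\item Join leaf $j$ to the port of a copy of $x_{j\bmod m}$.
\item Give leaf $j$ a \emph{flag}, which is a path $f_1f_2f_3$. Join the leaf to $f_1$ if $\beta_j=0$, and to $f_2$ otherwise.
\end{itemize}
For a module $M$, let $M^+$ be $M$ with a \emph{spare} pendant vertex $*$ attached to $o$. An \emph{$M$-graph} is an $n$-vertex graph whose components are all isomorphic to $M$ or $M^+$.
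\end{construction}

Modules are planar and respect the degree bound. They share a vertex set $A$, the \emph{addresses}, in which vertex $i$ of the tile at leaf $j$ is called $(j,i)$. Every integer that is at least $|A|^2$ is a sum of terms $|A|$ and $|A|+1$, so $M$-graphs exist. The \emph{frame}, meaning everything outside the tiles, is an $O(1/t)$-fraction of a module. Each $x_j$ is used $2^D/m\pm1$ times. Hence
\begin{equation}\label{eq:close}
\text{every $M(x,\beta)$-graph is within distance $O(\eps)$ of $U_x^{(n)}$.}
\end{equation}

In \S\ref{sec:re} we will connect modules to each other. For this, fix a set $\Lambda\subset A$, possibly empty, of vertices $f_3$ at leaves $j\ge\ell$. A \emph{link} is an edge between the copies of one address of $\Lambda$ in two different modules. An \emph{honest} graph is an $M$-graph together with a matching of links.

\begin{claim}\label{clm:nav}
There are deterministic procedures $\Up(v)$ and $\Down(\rho,a)$, independent of $x$ and $\beta$, which make $O(t+D)$ queries and may fail. Here $v,\rho$ are vertices and $a\in A\cup\{*\}$. They satisfy the following.
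\begin{enumerate}
\item[(i)] In every graph, $\Up(v)=(\rho,a)$ if and only if $\Down(\rho,a)=v$. When they are defined, $\Down(\rho,o)$ is $\rho$, and $\Down(\rho,*)$ is a neighbor of $\rho$ of degree one.
\item[(ii)] In an honest graph, for each apex $\rho$, the map $\Down(\rho,\cdot)$ is an isomorphism from $M$ or $M^+$ onto the module of $\rho$.
\end{enumerate}
\end{claim}

\begin{proof}
First suppose the graph is honest. Its tiles are exactly the connected $t$-vertex sets with one outgoing edge. Indeed, a connected set with one outgoing edge that is not inside a tile has either at most six vertices or more than $t$.

We can find the tile containing $v$, if there is one, with $O(t)$ queries. Run depth-first search until $t+1$ vertices are visited, and let $v=v_0,\dots,v_k$ be the search path to the last one. If $v$ is in a tile, then $v_k$ is outside it, because the search cannot return across the bridge before exhausting the other side. For $i=0,1,\dots$, grow the set reachable from $v_0,\dots,v_i$ without using edges of this path. When $v_i$ is the port, this set is the tile. So we take the first of these sets with at least $t$ vertices, abandon it if it exceeds $t$, and check that one edge leaves it.

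To compute $\Up(v)$, run this search from each vertex within distance ten of $v$. This reveals the nearby tiles, and hence the nearby leaves and flags. (A flag vertex belongs to its nearest leaf.) At an inner node, the lengths of the three incident paths tell the parent, the left child and the right child apart. At the top node one of the paths is pendant. So we can climb to the apex $\rho$ with $O(1)$ queries per level, and learn the address of $v$ on the way. Inside a tile or flag, we use the first valid isomorphism to the standard copy, in the lexicographic order of vertex names. The procedure $\Down$ retraces these steps. This gives (ii).

On arbitrary graphs, we declare failure if the query bound is exceeded. We then let each procedure verify its answer by running the other, and check the conditions on $o$ and $*$. This gives (i).
\end{proof}

If $\Up(v)=(\rho,a)$, we call $\rho$ the \emph{root} of $v$ and $a$ its address. In any graph, each vertex $\rho$ defines a \emph{word} $w_\rho$ indexed by $A$. We put $w_\rho(a)=\bot$ if $u=\Down(\rho,a)$ is undefined, or if $a\notin\Lambda$ and some neighbor of $u$ does not have root $\rho$. Otherwise, $w_\rho(a)$ is the set of addresses in $A$ of those neighbors of $u$ that have root $\rho$. Reading one symbol takes $O(t+D)$ queries.

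Encode $x\in\cT^m$ by the string $y(x)$ whose entry $(j,i)$ is the neighborhood of $i$ in $x_j$. Its alphabet, the subsets of $[t]$ of size at most $d$, has size $\poly(t)$. For any string $y$ of this format and any $\beta$, define a word $W(y,\beta)$. At a frame address, it is the neighborhood given by Construction~\ref{con:module}. At $(j,i)$, it is $\{j\}\times y_{j\bmod m,\,i}$, together with leaf $j$ if $i=1$. In an honest graph built from $M(x,\beta)$, every apex has the word $W(y(x),\beta)$. Each entry of $y$ is used at most $2\cdot2^D/m$ times, and each bit affects three addresses. So
\begin{equation}\label{eq:words}
\Delta\big(W(y,\beta),W(y',\beta')\big)\le2\Delta(y,y')+\frac{3\ell}{|A|}\cdot\mathbf 1[\beta\ne\beta'].
\end{equation}

From any $w_\rho$ we \emph{decode} a pair $(y,\beta)$. For $j<m$, let $y_{j,i}=\{i':(j,i')\in w_\rho(j,i)\}$. Let $\beta_j=1$ when the symbol at leaf $j$ contains its vertex $f_2$. Here $\bot$ is read as the empty set. Each symbol of $y$, $\beta$ and $W(y,\beta)$ is determined by $O(1)$ symbols of $w_\rho$.

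\medskip
\noindent\fbox{\begin{minipage}{0.95\textwidth}
{\tt Consistency}
\begin{enumerate}
\item Pick independent uniform vertices $v,v'$. Reject unless both have roots, $\rho$ and $\rho'$.
\item Let $(y,\beta)$ be the pair decoded from $w_\rho$. Pick a uniform $a\in A$. Reject unless $w_{\rho'}(a)=W(y,\beta)(a)$.
\end{enumerate}
\end{minipage}}
\medskip

Honest graphs always pass. The next claim is the converse.

\begin{claim}\label{clm:cons}
Fix a graph $G$ and a vertex $v$ with root $\rho$ and decoded pair $(y,\beta)$. Suppose that, conditioned on $v$, the test rejects with probability at most $p$. Let $M=M(x,\beta')$ be any module, and let $p'=p+\Delta(W(y,\beta),W(y(x),\beta'))$. Then $G$ is within distance $O(p'+|\Lambda|/|A|)+o(1)$ of an $M$-graph.
\end{claim}

\begin{proof}
Let $V(\omega)$ be the set of vertices with root $\omega$. Call an address \emph{wrong} for $\omega$ if $w_\omega$ and $W(y(x),\beta')$ differ there, and let $b(\omega)$ count the wrong addresses. By the triangle inequality,
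\[
\#\{\text{vertices without a root}\}+\sum_\omega|V(\omega)|\,\frac{b(\omega)}{|A|}\le p'n.
\]
Call $\omega$ good if $b(\omega)\le|A|/2$. At most $2p'n$ vertices lack a good root. By Claim~\ref{clm:nav}(i), a good root has $|V(\omega)|\ge|A|/2$. So there are at most $2n/|A|$ good roots, and the sum of $b(\omega)$ over them is at most $2p'n$.

For each good $\omega$, keep the vertices of $V(\omega)$ whose addresses are not wrong. Keep the spare if it exists and $o$ is not wrong. The kept vertices induce a copy of $M$ or $M^+$ with $b(\omega)$ vertices missing. Delete all other vertices of $G$, of which there are $O(p'n)$. An edge between kept vertices with different roots starts at an address in $\Lambda$, so there are $O(n|\Lambda|/|A|)$ such edges. Delete them, and restore the missing vertices of each copy.

We obtain a union of copies of $M$ and $M^+$ on $n\pm O(p'n)$ vertices. Discard copies until at most $n-|A|^2$ vertices remain, and then add copies to reach exactly $n$. This last step affects $O(p'n+|A|^2)$ vertices.
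\end{proof}

\subsection{Testers from circuits}

\begin{proof}[Proof of Theorem~\ref{thm:planar}(a)]
Let a circuit of size $S=S_\Pi(\eps)$ generate the net $\cN$, and put $L=L(\cN)$. The set $\{y(x):x\in L\}$ has a nondeterministic circuit of size $\poly(S)2^{O(t)}$. It checks that the tiles belong to $\cT$, and guesses an input of the generator and a bijection witnessing the distance in Claim~\ref{clm:tile}. Apply Lemma~\ref{lem:pcpp} with a dummy $z$. Let $\ell$ be the proof length and $\kappa$ the number of checks. Take $\Lambda=\emptyset$ and the least $D$ with $2^D\ge\kappa\ell m/\eps$, so that $D=O(\log S+t)$.

Let $\Pi'$ consist of all $M(x,\pi)$-graphs for which $x\in L$ and $(y(x),\pi)$ passes all checks. By Claim~\ref{clm:tile} and \eqref{eq:close}, this is a planar $O(\eps)$-perturbation of $\Pi$. The algorithm runs {\tt Consistency}, and then runs the verifier on the decoded pair, with $\beta$ as the proof.

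{\bf Query complexity bound:} It reads $O(1)$ symbols of words, so it makes $O(t+D)=O(\log S+\eps^{-2})$ queries.

{\bf Correctness analysis:} Members of $\Pi'$ are always accepted. Suppose $G$ is rejected with probability $p<1$. Fix $v$ such that the conditional rejection probability is at most $p$. Then $v$ has a root; let $(y,\beta)$ be the decoded pair. Lemma~\ref{lem:pcpp} gives $x\in L$ with $\Delta(y,y(x))=O(p)$.

If all checks pass, we can take $y(x)=y$, and we set $\pi=\beta$. Otherwise $p\ge1/\kappa\ge3\ell/|A|$, and we let $\pi$ be any proof with which $y(x)$ passes all checks. In both cases, \eqref{eq:words} gives $\Delta(W(y,\beta),W(y(x),\pi))=O(p)$. By Claim~\ref{clm:cons}, $\dist(G,\Pi')\le O(p)+o(1)$.
\end{proof}

\subsection{Testers from programs}\label{sec:re}

An \emph{equation} has the form $\sum_{i\in I}\xi_i=b$ over $\mathbb F_2$, with $|I|\le4$. In a \emph{linear system game}, a verifier sends a random equation to Alice and a random variable of that equation to Bob. They win if Alice returns a satisfying assignment and Bob returns the same value for his variable. They may share an entangled state.

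\begin{theorem}[Theorem 9.1 of~\cite{LINa}; see also~\cite{LINb}]\label{thm:lin}
There is a constant $s_0<1$ such that every recursively enumerable language $\cL$ has a polynomial-time verifier that, on input $u$, runs a linear system game with questions of length $O(\log|u|)$. If $u\in\cL$, a finite-dimensional entangled strategy wins with probability $1$. Otherwise, every such strategy wins with probability at most $s_0$.
\end{theorem}

We translate this into a statement about permutations. Let $g_0,g_1,\dots,g_r$ be involutions of a nonempty finite set $\Omega$, where the identity is allowed. A point $\omega\in\Omega$ \emph{satisfies} $\sum_{i\in I}\xi_i=b$ if the following hold on its orbit under the group generated by $g_0$ and the $g_i$ with $i\in I$: these involutions commute, $g_0$ has no fixed point, and $\prod_{i\in I}g_i=g_0^b$. Such an orbit has at most $32$ points.

\begin{lemma}\label{lem:perm}
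Let $\cL$ be recursively enumerable and $c_0=(1-s_0)/2$. For each $N$, there is a circuit of size $\poly(N)$ that maps $u\in\{0,1\}^N$ to a list $z(u)$ of equations in $r=\poly(N)$ variables, such that:
\begin{enumerate}
\item[(i)] if $u\in\cL$, then for some $\Omega,g_0,\dots,g_r$, all points satisfy all equations of $z(u)$;
\item[(ii)] if $u\notin\cL$, then for all $\Omega,g_0,\dots,g_r$, a uniform point violates a uniform equation of $z(u)$ with probability at least $c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on the question length leaves $\poly(N)$ possible variables and equations. By the Chernoff and union bounds, we can fix $\poly(N)$ random strings of the verifier such that, for every $u\in\{0,1\}^N$, the equations they produce have empirical distribution within total variation distance $c_0$ of the true one. These equations form $z(u)$.

(i) By Cleve-Mittal~\cite{CM14}, a perfect finite-dimensional strategy yields matrices $B_i$ with $B_i^2=\mathrm{Id}$, which commute within each equation and satisfy $\prod_{i\in I}B_i=(-1)^b\,\mathrm{Id}$. Put $B_0=-\mathrm{Id}$. Finitely generated linear groups are residually finite~\cite{Mal40}. So $\langle B_0,\dots,B_r\rangle$ has a finite quotient $\Omega$ in which $B_0$ is nontrivial. Let $g_i$ be left multiplication by the image of $B_i$.

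(ii) Regard the $g_i$ as symmetric matrices acting on $\mathbb R^\Omega$. Let $Q$ be the $(-1)$-eigenspace of $g_0$, so $\dim Q\le|\Omega|/2$. If $Q=0$, no point satisfies any equation, so assume $Q\neq0$. For an equation $e$, let $\Omega_e$ be the set of points that satisfy it, and let $Q_e$ consist of the vectors of $Q$ supported on $\Omega_e$. Then $\dim Q_e=|\Omega_e|/2$. The $g_i$ with $i\in I$ preserve $Q_e$, commute there, and have product $(-1)^b$ there.

Let the players share the state proportional to $\sum_k\phi_k\otimes\phi_k$, where $(\phi_k)$ is a real orthonormal basis of $Q$. It does not depend on the basis. Given $e$, Alice measures the projection onto $Q_e$. She succeeds with probability $\dim Q_e/\dim Q\ge|\Omega_e|/|\Omega|$, and the state becomes the corresponding state for $Q_e$. She then measures the $g_i$, $i\in I$, jointly. Bob, given $\xi_i$, measures $g_i$. Expanding the state in a common eigenbasis of $Q_e$ shows that they win whenever the projection succeeds. Thus the mean of $|\Omega_e|/|\Omega|$ is at most $s_0$ under the distribution of the verifier, and at most $s_0+c_0=1-c_0$ over $z(u)$.
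\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Let $\cL$ be the set of triples (program, $1/\eps$, $x$) such that the program prints some graph $X$ meeting the distance condition of Claim~\ref{clm:tile} for $x$. This is one fixed recursively enumerable language. Take a program of length $K=K_\Pi(\eps)$ that enumerates a net $\cN$, and put $L=L(\cN)$. Its triples can be encoded with a common length $O(K)+2^{O(t)}$. Write $z(x)$ for the list that Lemma~\ref{lem:perm} assigns to the triple of $x$, and treat each equation as one symbol.

The set $\{(y(x),z(x)):x\in\cT^m\}$ has a circuit of size $\poly(K)2^{O(t)}$. Note that it ranges over all $x$, whether or not $x\in L$. Apply Lemma~\ref{lem:pcpp} to this set. Let $\beta_x\in\{0,1\}^\ell$ be $z(x)$ written in binary, followed by a proof that passes all checks. Take the least $D$ with $2^D\ge2^tm(\ell+r+1)$, so that $D=O(\log K+t)$. Let $\Lambda=\{a_0,\dots,a_r\}$, where $a_i$ is the vertex $f_3$ at leaf $\ell+i$.

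For each $x\in L$, take $\Omega$ and $g_0,\dots,g_r$ from Lemma~\ref{lem:perm}(i). Place a copy of $M(x,\beta_x)$ at each $\omega\in\Omega$. Whenever $g_i\omega\ne\omega$, link the copies of $a_i$ at $\omega$ and $g_i\omega$. Take as many copies of this graph as fit in $n$ vertices, and use the remaining vertices as spares. This is possible for large $n$. Call the result $G_x$, and let $\Pi'=\{G_x:x\in L\}$. Every $M(x,\beta_x)$-graph is within distance $O(2^{-t})$ of $G_x$. By Claim~\ref{clm:tile} and \eqref{eq:close}, $\Pi'$ is an $O(\eps)$-perturbation of $\Pi$.

An arbitrary input $G$ defines involutions $\tilde g_i$ of its vertex set. The involution $\tilde g_i$ swaps $\omega$ and $\omega'$ if each of $\Down(\omega,a_i)$ and $\Down(\omega',a_i)$ is the only neighbor of the other that has address $a_i$. It fixes all remaining vertices. It can be evaluated with $O(t+D)$ queries.

\medskip
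\noindent\fbox{\begin{minipage}{0.95\textwidth}
\begin{enumerate}
\item Run {\tt Consistency}, which defines $\rho'$ and $(y,\beta)$. Parse $\beta$ as $(z,\pi)$, reading a malformed equation as a fixed default one.
\item Run the verifier of Lemma~\ref{lem:pcpp} on $(y,z,\pi)$.
\item Read a uniform equation of $z$. Reject unless $\rho'$ satisfies it with respect to the $\tilde g_i$. In particular, reject as soon as the orbit exceeds $32$ points.
\item For each $\omega$ in this orbit, pick a uniform $a\in A$. Reject unless $\Down(\omega,a)$ is defined.
\end{enumerate}
\end{minipage}}
\medskip

{\bf Query complexity bound:} An equation has $O(\log r)=O(D)$ bits, and each bit costs $O(t+D)$ queries. We read $O(1)$ equations, and the other steps cost $O(t+D)$. The total is $O((\log K+t)^2)$.

{\bf Correctness analysis:} Each $G_x$ is always accepted. Suppose $G$ is rejected with probability $p$. We show that $\dist(G,\Pi')=O(p+2^{-t})$, and may assume that $p$ is below a small constant. Fix $v$ with conditional rejection probability at most $p$. This fixes $(y,z,\pi)$. By Step 2, there is $x\in\cT^m$ with $\Delta(y,y(x))+\Delta(z,z(x))=O(p)$.

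We claim that $x\in L$. Let $\Omega$ be the set of vertices $\omega$ for which $\Down(\omega,a)$ is defined for at least half of all $a\in A$. If $\rho'\notin\Omega$, we reject with probability at least $1/2$. So at least $(1-2p)n$ vertices have their root in $\Omega$, and $|\Omega|\ge n/(4|A|)$. Each $\omega\in\Omega$ is therefore chosen as $\rho'$ with probability at least $|A|/(2n)\ge1/(8|\Omega|)$.

Define involutions of $\Omega$ by $g_i\omega=\tilde g_i\omega$ if this point lies in $\Omega$, and $g_i\omega=\omega$ otherwise. Suppose $\omega$ violates an equation with respect to the $g_i$. Then either it violates the equation with respect to the $\tilde g_i$, or its orbit under the latter leaves $\Omega$. In both cases, Steps 3 and 4 reject this choice with probability at least $1/2$. So a uniform point violates a uniform equation of $z$ with probability at most $16p$, and one of $z(x)$ with probability $O(p)<c_0$. By Lemma~\ref{lem:perm}(ii), $x\in L$.

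Finally, $(3\ell+|\Lambda|)/|A|\le2^{-t}$. By \eqref{eq:words} and Claim~\ref{clm:cons}, $G$ is within distance $O(p+2^{-t})$ of an $M(x,\beta_x)$-graph, and hence of $G_x$.
\end{proof}

\section{Lower bounds through acceptance polynomials}\label{sec:lower}

We now extract a net from a test. This section does not use connectivity. We may assume the test makes exactly $q\ge1$ distinct queries. We present the input with uniformly random vertex names, and with the neighbors of each vertex in uniformly random order.

A \emph{pattern} $\sigma$ is a nonempty set of queries and answers on unnamed vertices, with a start vertex from which all the others are reached through answers. For a graph $G$ of any size, let $f_\sigma(G)$ be the probability that these queries, asked from a uniform start vertex, receive exactly these answers, with distinct vertices of $\sigma$ being distinct in $G$. Editing an edge affects only $2^{O(q)}$ start vertices if $\sigma$ has at most $q$ queries. Also, $f_\sigma(X^{(n)})=f_\sigma(X)+o(1)$.

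A \emph{view} is a sequence of patterns with $q$ queries in total. There are $(2q)^{O(q)}$ views. Only $2^{O(q)}$ of them consist of planar patterns. Indeed, a planar pattern with $j$ queries is a planar graph on at most $j+1$ vertices with $O(1)$ extra bits per vertex, and $q$ has at most $2^q$ compositions.

\begin{lemma}\label{lem:poly}
For every $q$-query algorithm there are coefficients $\alpha\in[0,1]$, one per view, such that its acceptance probability on every $n$-vertex graph $G$ is $P(G)\pm2^{O(q)}/n$, where
\[
P(G)=\sum_{\text{views }(\sigma_1,\dots,\sigma_k)}\alpha(\sigma_1,\dots,\sigma_k)\prod_{j=1}^kf_{\sigma_j}(G).
\]
\end{lemma}

\begin{proof}
When the algorithm queries a name it has not met, it gets a uniform vertex among those it has not met. Consider an idealized run in which it instead gets a uniform vertex in a fresh copy of $G$. Newly revealed neighbors receive uniform unused names. The two runs can be coupled to agree unless two of $q$ independent uniform vertices are within distance $2q$. This has probability $2^{O(q)}/n$.

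The idealized run has view $(\sigma_1,\dots,\sigma_k)$ and accepts exactly when two independent events occur. First, the $j$th copy agrees with $\sigma_j$ for each $j$, which has probability $\prod_jf_{\sigma_j}(G)$. Second, the algorithm, when answered according to the view, asks precisely its queries and accepts. The second event depends only on the coins and the names, and $\alpha$ is its probability.
\end{proof}

The formula defines $P$ on graphs of every size. Suppose the algorithm is an $\eps$-test for $\Pi'$ with gap $\gamma$ and threshold $\lambda$. Call a graph $Y$ \emph{approved} if $P(Y)\ge\lambda+\gamma/2$, where the comparison is made by a fixed computation with rounded coefficients and total error at most $\gamma/10$. Two facts follow from Lemma~\ref{lem:poly}.
\begin{enumerate}
\item[(A1)] If $G'\in\Pi'$ and $P(Y)\ge P(G')-\gamma/4$, then $Y$ is approved.
\item[(A2)] If $Y$ is approved and $n$ is large compared to $|Y|$, then $Y^{(n)}$ is accepted with probability greater than $\lambda$. Hence $\dist(Y^{(n)},\Pi')\le\eps$.
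\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
The program stores $1/\eps$, the rounded threshold and the rounded coefficients. This takes $(2q)^{O(q)}\log\frac2{\gamma\eps}$ bits. It runs through all approved graphs $Y$ with at least $m_1/\eps$ vertices, where $m_1$ is from Claim~\ref{clm:mini}. For each, it prints all planar $X$ on $m_1$ vertices with $\dist(Y,X^{(|Y|)})\le2\eps$.

Let $G\in\Pi$. Take $G'\in\Pi'$ within distance $\eps$ of $G$, and take $X$ from Claim~\ref{clm:mini} for $G$. By (A1), $G'$ is approved, so $X$ is printed.

Conversely, suppose $X$ is printed, and let $Y$ be the smallest graph that causes this. For given $q,\gamma,\eps$, there are finitely many programs of the above form, and each prints finitely many graphs. So $|Y|$ is bounded in terms of $q,\gamma,\eps$ alone, and (A2) applies for large $n$. Padding makes up at most an $\eps$-fraction of $X^{(|Y|)}$, so $\dist(X^{(n)},Y^{(n)})\le3\eps+o(1)$. Since $Y^{(n)}$ is within $2\eps$ of $\Pi$, we get $\dist(X^{(n)},\Pi)\le6\eps$.
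\end{proof}

For planar perturbations, the search can be confined to small graphs.

\begin{lemma}\label{lem:shrink}
For $0<\theta<1$, there is $m_2=2^{O(q+\eps^{-2})}\theta^{-O(1)}$ with the following property. For every $n$-vertex planar graph $G$, there is a planar $Y$ on $m_2$ vertices such that $\dist(G,Y^{(n)})\le\eps$, and $|f_\sigma(G)-f_\sigma(Y)|\le\theta$ for all patterns with at most $q$ queries.
\end{lemma}

\begin{proof}
Choose $k=O(\eps^{-2})$ so that the bound in Claim~\ref{clm:part} is at most $\eps N/100$. Let $T=2^{O(q)}k/\theta^2$ be a large enough multiple of $k$. Partition $G$ into \emph{blocks} of size $T$, delete the edges between blocks, and ignore the one smaller block. This deletes at most $\eps n/100$ edges and changes each $f_\sigma$ by at most $\theta/2$. Next partition each block into \emph{cells} of size $k$, without deleting edges.

Let $Y$ be the disjoint union of $J$ independent uniform blocks. Consider the numbers $f_\sigma(Y)$ for planar $\sigma$, and the frequencies in $Y$ of the isomorphism types of cells. There are $2^{O(q+k)}$ of these quantities. Each is an average of $J$ independent variables in $[0,1]$, and its mean is the same quantity for the union of all blocks. By Hoeffding's inequality, for $J=2^{O(q+k)}/\theta^2$, there is an outcome in which each $f_\sigma$ deviates by at most $\theta/2$, and the cell frequencies deviate by at most $\eps/10$ in total.

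After deleting the edges between cells, $G$ and $Y^{(n)}$ agree except for an $(\eps/10+o(1))$-fraction of the cells. So $\dist(G,Y^{(n)})\le\eps$, and we take $m_2=JT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}(b)]
On planar graphs, $P$ has $2^{O(q)}$ nonzero terms, each of degree at most $q$. So for some $\theta=\gamma2^{-O(q)}$, changing all $f_\sigma$ by at most $\theta$ changes $P$ by at most $\gamma/4$. Take $m_2$ from Lemma~\ref{lem:shrink}, and let $\cN$ be the set of approved planar graphs on $m_2$ vertices. By Lemma~\ref{lem:shrink}, (A1) and (A2), $\cN$ is an $\eps$-net of $\Pi'$. Hence it is a $2\eps$-net of $\Pi$.

The circuit takes an adjacency matrix $Y$ as input, and checks the degree bound, planarity and approval. It outputs $Y$ if these hold, and a fixed member of $\cN$ otherwise. Each $f_\sigma(Y)$ is computed by listing the $2^{O(q)}$ possible embeddings of $\sigma$ at each start vertex. So the size is $2^{O(q+\eps^{-2})}\gamma^{-O(1)}$.
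\end{proof}

\section{A suitable family for planar graphs}\label{sec:family}

Theorems~\ref{thm:iso} and~\ref{thm:hard} need many planar graphs that are far from each other. As in~\cite{BKS22}, we decorate a grid. For a set $R$ of graphs, let $X_R$ be their disjoint union, and let $H_R=X_R^{(n)}$.

\begin{lemma}\label{lem:family}
Let $d\ge5$. There is $c_2>0$ such that, for every large even $s$, one can compute a family $\cF$ of connected planar graphs on $3s^2/2$ vertices with the following properties. The size of $\cF$ is even and $2^{\Omega(s^2)}$. If $R,R'\subseteq\cF$ are nonempty and $|R\setminus R'|\ge|R|/4$, then $\dist(H_R,H_{R'})\ge c_2/s$.
\end{lemma}

\begin{proof}
A \emph{candidate} is the $s\times s$ grid with a pendant vertex attached to exactly half of its vertices. The grid has eight automorphisms, so there are at least $\binom{s^2}{s^2/2}/8$ nonisomorphic candidates.

Fix a small constant $\eta>0$. A \emph{core} of a candidate is the largest component left after deleting some set of at most $\eta s$ edges. A set of $a\le s^2/2$ grid vertices has at least $\sqrt a$ outgoing grid edges~\cite{BL91}. So the components of the remaining grid with sizes $a_i\le s^2/2$ satisfy $\sum_i\sqrt{a_i}\le2\eta s$, and hence $\sum_ia_i\le4\eta^2s^2$. A core therefore misses at most $8\eta^2s^2+\eta s\le\eta s^2$ vertices.

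Two candidates \emph{conflict} if they have isomorphic cores. A candidate that conflicts with $F$ is determined by a core of $F$, a planar graph on at most $\eta s^2$ further vertices, and at most $\eta s$ additional edges. There are $2^{O(\eta s^2)+O(s\log s)}\le2^{s^2/2}$ possibilities, if $\eta$ is small. Greedy selection gives a conflict-free family $\cF$ of the required size.

Now align $H_R$ and $H_{R'}$ so that they differ in $k$ edges, and consider the graph of common edges. Call a copy of a candidate, in either graph, \emph{damaged} if more than $\eta s$ of its edges are not common. At most $k/(\eta s)$ copies are damaged. An undamaged copy in $H_R$ has a core that is a component of the common graph, and so lies inside a single copy in $H_{R'}$. Different cores lie in different copies, because a core has more than half the vertices of a candidate. If the receiving copy is undamaged too, the two share a core, so they are the same member of $\cF$. Hence at most $k/(\eta s)$ copies in $H_R$ belong to $R\setminus R'$. There are $\Omega(n/s^2)$ such copies, so $k=\Omega(n/s)$.
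\end{proof}

Fix an even $s=\Theta(1/\eps)$ with $c_2/s\ge20\eps$. Chaining the components of $H_R$, through corners of the grids, gives a connected planar graph $\widehat H_R$ within distance $O(\eps^2)$ of $H_R$.

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $G_0$ be connected and planar, and let $C$ be a large constant. By Claim~\ref{clm:mini}, $S_{\{G_0\}}(\eps/C)\le2^{O(\eps^{-2})}$. Theorem~\ref{thm:planar}(a) gives an $(\eps/4)$-perturbation $\Pi'$ of $\{G_0\}$ and an algorithm making $O(\eps^{-2})$ queries. Take any $H\in\Pi'$. A graph that is $\eps$-far from $H$ is $(\eps/2)$-far from $\Pi'$. So $O(1/\eps)$ repetitions give the required tester.

For the second statement, take $G_0=\widehat H_\cF$. Then $\dist(H_\cF,H)\le\eps$, while $\dist(H_R,H)>2\eps$ whenever $|R|=|\cF|/2$. Choose such an $R$ uniformly. In the idealized run of Lemma~\ref{lem:poly}, an algorithm sees at most $q$ independent uniform members of $\cF$, or of $R$, up to an $o(1)$ error from padding. These are distinct except with probability $O(q^2/|\cF|)$. Conditioned on being distinct, they have the same distribution in both cases. So $q=\Omega(\sqrt{|\cF|})=\exp(\Omega(\eps^{-2}))$.
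\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The greedy Gilbert-Varshamov construction gives a collection $\cR$ of $B=2^{\Omega(|\cF|)}$ subsets of $\cF$ of size $|\cF|/2$, with $|R\setminus R'|\ge|R|/4$ for distinct members. For nonempty $\cA\subseteq\cR$, let $\Pi_\cA=\{\widehat H_R:R\in\cA\}$. The graphs $\widehat H_R$ are at mutual distance at least $19\eps$. So no set is a $6\eps$-net of two of these $2^B-1$ properties.

(a) By counting programs, $K_{\Pi_\cA}(6\eps)\ge B-1$ for some $\cA$. Theorem~\ref{thm:general}(b) gives $q\log(2q)=\Omega(|\cF|)$.

(b) For fixed graphs $X,X'$, the limit of $\dist(X^{(n)},X'^{(n)})$ is the value of a finite rational linear program. Its variables are the distributions of the edge sets deleted from a copy of $X$ and from a copy of $X'$. Its constraints say that each connected graph occurs as a component equally often per vertex on both sides. Its objective is the normalized number of deleted edges. So this limit distance can be computed exactly.

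There are fewer than $2^B-1$ circuits of size at most $\sqrt B$. Hence there is a first $\cA$ such that none of them has its range within Hausdorff limit distance $3\eps$ of $\{X_R:R\in\cA\}$. Then $S_{\Pi_\cA}(2\eps)>\sqrt B$, and Theorem~\ref{thm:planar}(b) gives the lower bound. On the other hand, $\cF$, $\cR$ and $\cA$ can be computed from $1/\eps$. So a program of length $O(\log\eps^{-1})$ prints the $O(\eps^2)$-net $\{X_R:R\in\cA\}$, and Theorem~\ref{thm:general}(a) at scale $\eps/C$ gives the upper bound.
\end{proof}

\section{A suitable family of trees}\label{sec:trees}

Connectivity was used only to pack the graph into tiles. Components much smaller than $1/\eps$ are too numerous to index, and for them the forest lower bound of~\cite{BKS22} survives perturbation.

\begin{claim}
There is a forest $H$ such that every $\eps$-perturbation of $\{H\}$ requires $\exp(\Omega(\eps^{-1}))$ queries to $\eps$-test.
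\end{claim}

\begin{proof}
Let $s=\lfloor c/\eps\rfloor$ for a small constant $c$. Let $\cF$ be the family of all $2^{\Theta(s)}$ unlabeled trees on $s$ vertices with maximum degree at most three~\cite{Ott48}. Let $H=H_\cF$, and say each tree has $k$ copies in it. Take a member $G'$ of the perturbation. The edits from $H$ to $G'$ touch at most $2cdn/s$ copies. So at least half of the trees keep at least $k/2$ untouched copies. Pair up these trees, omitting one if necessary, and reserve $\lfloor k/2\rfloor$ untouched copies of each. In each pair, choose a tree at random and replace its reserved copies by copies of its partner. Call the result $G''$.

The vectors of component counts of $G'$ and $G''$ differ by $\Omega(n/s)$ in $\ell_1$, and one edit changes such a vector by at most three. So $\dist(G',G'')>3\eps$ for small $c$, and $G''$ is $\eps$-far from the perturbation. The idealized runs on $G'$ and $G''$ can be coupled to agree until the reserved copies of some pair are visited twice. This has probability $O(q^2/|\cF|)$.
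\end{proof}

\appendix
\section{Missing proofs from \S\ref{sec:up}}\label{sec:app}

\begin{proof}[Proof of Claim~\ref{clm:part}]
By~\cite{LT79}, removing $O(\sqrt N)$ vertices leaves two sides of size at most $2N/3$ with no edge between them. Order each side recursively, and list the first side, the second side and the separator. Every prefix of this order has $O(\sum_i\sqrt{(2/3)^iN})=O(\sqrt N)$ outgoing edges. If $j=\lceil N/k\rceil\ge2$, cut after $\lfloor j/2\rfloor k$ vertices and recurse on both parts. Level $i$ of this recursion cuts $O(2^i\sqrt{N/2^i})$ edges. The sum over the $\lceil\log_2j\rceil$ levels is $O(\sqrt{Nj})=O(N/\sqrt k)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:mini}]
Apply Claim~\ref{clm:part} with $k=O(\eps^{-2})$, cutting at most $\eps n/2$ edges. The parts of size $k$ induce one of $\tau=2^{O(k)}$ graphs. Round the frequencies of these graphs to multiples of $1/J$ with sum one, where $J=4\tau/\eps$. The total error is at most $\eps/4$. Let $X$ be the union of $J$ parts with the rounded frequencies.
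\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:tile}]
It suffices to find a matching $x$ for each $X\in\cN$, since then $\dist(U_x^{(n)},X^{(n)})\le c_1\eps+o(1)$ for all matching pairs. The graph $X^{(n)}$ is within distance $\eps$ of a connected graph, so it has at most $\eps dn+1$ components. Hence $X$ has $O(\eps m_0)$ components. Take $mt$ copies of $X$, with $N=m_0mt$ vertices in all. By Claim~\ref{clm:part}, deleting $O(\eps N)$ edges splits them into groups of exactly $t$ vertices. There are now $O(\eps N)$ components.

If a component has a cycle, delete one edge of a cycle. Otherwise it has a vertex of degree at most one. In both cases the component stays connected and has room for two more edges. Chain the components of each group by bridges. One free position remains and serves as the port. So $O(\eps N)$ edits produce $m_0m$ tiles. Round the frequencies of their types to multiples of $1/m$ with sum one. The total error is at most $|\cT|/m=\eps$, and the rounded frequencies define $x$.
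\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pcpp}]
The theorem of~\cite{Din07,GM07} is the following. For a deterministic circuit, there are polynomially many checks, each on $O(1)$ bits of the input and of a proof of polynomial length. A satisfying input has a proof that passes all checks. For every input and proof, the fraction of failed checks is at least a constant times the relative distance of the input from the satisfying inputs.

Encode each symbol of $y$ and $z$ by the Hadamard code, which has length $\poly(h)$ and relative distance $1/2$. Form a string from repeated copies of the encoded $y$, the encoded $z$, and a witness for the nondeterministic circuit, so that each of the three parts fills at least a quarter of it. Apply the theorem to the circuit that checks this format and the witness. Our verifier simulates a bit of the first two parts by reading one symbol, and takes the third part from $\pi$. The simulated string is at relative distance at least $(\Delta(y,y')+\Delta(z,z'))/8$ from any satisfying input that encodes $(y',z')$. This gives (ii), and (i) is immediate.
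\end{proof}

\end{document}
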